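\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Oc}{\mathbb O}
\newcommand{\Hq}{\mathbb H}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pa}{P}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Irreducible representations of Moufang loops}
\author{Claude}
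\date{Autonomous unpublished manuscript}

\begin{abstract}
A module for a Moufang loop is a split abelian extension in the variety of Moufang loops. We attach a Malcev algebra to every such module, with no analytic or formal structure on the loop, and use it to classify the irreducible modules of all Moufang loops, in any dimension and in characteristic different from $2$ and $3$. Each of them comes from a Chein loop or from the octonions.
\end{abstract}

\maketitle

\section{Introduction}

\emph{All fields below have characteristic different from $2$ and $3$.}

\medskip

A linear representation of a group amounts to a split extension of the group by a vector space. This description makes sense in any variety of loops, and it is the basis of Smith's representation theory \cite{Smith,DS}. Thus a module for a Moufang loop $Q$ is a vector space $V$ together with a Moufang product
\begin{equation}\label{eq:product}
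(v,a)(w,b)=(r(a,b)v+s(a,b)w,\,ab)
\end{equation}
on $V\times Q$. Madariaga and P\'erez-Izquierdo \cite{MP} carried this theory over to formal loops, where it is governed by the tangent algebra. The scarcity of irreducible modules for Malcev algebras led them to the wider class of relative modules. An abstract Moufang loop has no tangent algebra, so their methods leave open the basic question of what its irreducible modules are.

For algebras the answer is known. Kleinfeld \cite{Kleinfeld} proved that a primitive alternative ring is associative or an octonion algebra. The irreducible non-Lie modules for Malcev algebras were found by Carlsson \cite{Carlsson} in finite dimension and characteristic zero, and by Elduque and Shestakov \cite{ES} in general. For loops, Loginov \cite{Loginov} treated the modules in which $r(a,b)$ depends only on $b$ and $s(a,b)$ only on $a$, by reducing them to alternative bimodules. No such reduction is possible for \eqref{eq:product}: the loop of nonzero real octonions modulo scalars has a faithful module, but it embeds in no alternative algebra \cite{Shestakov}. Grishkov and Zavarnitsine \cite{GZ1,GZ2} related modules to groups with triality, constructed the modules of dimensions $2$ and $7$ that appear below, and conjectured a list of minimal extensions for finite simple loops.

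We classify the irreducible modules of all Moufang loops. There are two sources of examples. Any vector space $Y$ is a module for the Chein double of $\GL(Y)$, and the traceless octonions $\Oc_0$ are a module for the Paige loop $\Pa(K)=\Oc^\times/K^\times$. Theorem \ref{thm:main} says that there are no others:

\begin{quote}
\emph{After an extension of scalars, every irreducible module for a Moufang loop $Q$ embeds in the pull-back of $Y$ or of $\Oc_0$ along a homomorphism defined on $Q$.}
\end{quote}

No finiteness condition is imposed on the loop or on the module. Over a large algebraically closed field, an irreducible module that does not come from a Chein loop has dimension $2$, $4$ or $7$. We obtain the analogue of Kleinfeld's theorem: \emph{a Moufang loop with a faithful irreducible module has a subgroup of index at most two or embeds in a Paige loop}. We also determine the groups that have non-associative irreducible modules. Characteristics $2$ and $3$, and the relative modules of \cite{MP}, are not treated here.

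The proof rests on a Lie correspondence for abstract loops. The commutators of the Bol reflections, taken as linear operators, span a Lie algebra with triality, and this makes every $Q$-module a module for a Malcev algebra. The construction is akin to Plesken's Lie algebra of a group, spanned by the elements $a-a^{-1}$ \cite{CT}. Irreducibility is not preserved, and most of the work consists in recovering enough of it to apply the theorem of Elduque and Shestakov.

Section \ref{sec:modules} translates modules into representations of a group generated by involutions. Section \ref{sec:Malcev} constructs the Malcev algebra, and Section \ref{sec:irreducible} studies its action on an irreducible module. Sections \ref{sec:Lie} and \ref{sec:nonLie} treat the cases in which this action is and is not a Lie representation. The classification is assembled in Section \ref{sec:main}.

\section{Modules for Moufang loops}\label{sec:modules}

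\subsection{Modules and designs}
A \emph{$Q$-module} over a field $k$ is a vector space $V$ with maps $r,s\colon Q\times Q\to\GL(V)$, normalized by $r(1,a)=r(a,1)=s(1,a)=1$, such that \eqref{eq:product} defines a Moufang loop $V\rtimes Q$. \emph{Submodules} are the subspaces invariant under the group generated by all $r(a,b)$ and $s(a,b)$. The module is \emph{faithful} if $0\times Q$ contains no nontrivial normal subloop of $V\rtimes Q$. Composing $r$ and $s$ with a homomorphism $Q'\to Q$ gives a $Q'$-module, the \emph{pull-back} of $V$.

The \emph{Chein loop} of a group $G$ \cite{Chein} is $\Ch(G):=G\cup Gu$, with
\[
g(hu)=(hg)u,\qquad (gu)h=(gh^{-1})u,\qquad (gu)(hu)=h^{-1}g.
\]
The loop $\Ch(Y\rtimes\GL(Y))$ makes a vector space $Y$ a module for $\Ch(\GL(Y))$, which we call a \emph{Chein module}. Let $\Oc$ be the octonion algebra over an algebraically closed field $k$, and put $\Pa(k):=\Oc^\times/k^\times$. The same construction over the dual numbers gives $\Pa(k[\varepsilon])=\Oc_0\rtimes\Pa(k)$. We call $\Oc_0$ the \emph{octonion module}.

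We use the language of Latin square designs \cite{Hall}. The points of the \emph{design} $X=X(Q)$ form three copies $X_1,X_2,X_3$ of $Q$, called \emph{classes}, and its \emph{lines} are the triples $(a,b,ab)$. Points $x,y$ of different classes lie on one line, whose third point is denoted by $x\circ y$. Loop homomorphisms correspond to the maps that preserve classes, lines and the base line $(1,1,1)$.

A loop is Moufang if and only if, for each point $x$, its design has an automorphism $\sigma_x$ that fixes $x$ and sends each $y$ outside the class of $x$ to $x\circ y$. This \emph{reflection} is unique and has order two. Let $W$ be the group with generators $\sigma_x$, $x\in X$, and relations
\[
\sigma_x^2=1,\qquad \sigma_x\sigma_y\sigma_x=\sigma_{\sigma_x(y)}.
\]
It acts transitively on $X$ and is generated by the reflections of any two classes. The reflections of a line generate a copy of $S_3$.

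\subsection{Triality modules}
\begin{definition}
A $kW$-module $M$ is a \emph{triality module} if, for each line, its restriction to $S_3$ does not contain the sign representation.
\end{definition}

Put $e_x:=1-\sigma_x$. A triality module defines a design $X(M)$ over $X$. The fibre over $x$ is $e_xM$, and the lines over $(x,y,z)$ are the triples $(e_xm,e_ym,e_zm)$, $m\in M$. Thus $X(M)$ is the design of a loop with a product of the form \eqref{eq:product}. The passage from triality modules to loops appears in \cite{GZ1,GZ2}. We need its converse.

\begin{prop}\label{prop:dictionary}
For every $Q$-module $V$ there is a triality module $M$ such that $X(V\rtimes Q)\cong X(M)$ over $X$, linearly on the fibres. If $V$ is irreducible, then $M$ can be chosen irreducible.
\end{prop}

\begin{proof}
The fibres $V_x$ of $X(V\rtimes Q)$ are vector spaces. The lines over $\ell=(x,y,z)$ form a subspace $L_\ell$ of $V_x\oplus V_y\oplus V_z$, which we may identify with $\{(a,b,c)\in V^3\mid a+b+c=0\}$. The reflections at the zeros of the fibres give an action of $W$ that is linear on the fibres. Hence $W$ acts on
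\[
M:=\Big\{(m_x)\in\prod_x V_x \;\Big|\; (m_x,m_y,m_z)\in L_\ell\text{ for every line }\ell=(x,y,z)\Big\}.
\]
For $v\in V_x$, the automorphism $\sigma_v\sigma_x$ covers the identity of $X$, so it sends the zero section to some $m^v\in M$. Since $\sigma_v$ acts on $V_x$ by $w\mapsto 2v-w$, we have $m^v_x=2v$. Translation by $m\in M$ is an automorphism of the design that conjugates $\sigma_x$ to $\sigma_{m_x}$, so $m^{m_x}=e_xm$. Therefore $m_x\mapsto e_xm$ is an isomorphism $V_x\to e_xM$.

On $L_\ell$ we have $\sigma_x(a,b,c)=(-a,-c,-b)$, so $L_\ell$ is a sum of two-dimensional irreducible $S_3$-modules. The image of $M\to L_\ell$ projects onto $V_x$. It therefore contains $e_xL_\ell$ and equals $L_\ell$. This identifies the two designs. A sign vector $m$ has image zero in $L_\ell$, so $2m=e_xm=0$.

Submodules of $M$ give submodules of $V$. If $V$ is irreducible, take the submodule generated by $e_xM$ and factor out its largest submodule killed by $e_x$. The result is irreducible and has the same design.
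\end{proof}

\subsubsection*{Examples}
(A) For a group $G$ and $g\in G$, let $t_{ij}(g)=t_{ji}(g^{-1})$ be the involution of $G\wr S_4$ that exchanges the places $i$ and $j$ by means of $g$ and $g^{-1}$. These involutions form a design with lines $\{t_{ij}(g),t_{jl}(h),t_{il}(gh)\}$. It is $X(\Ch(G))$, as is known \cite{Hall}. Indeed, label the three classes by
\[
g\mapsto t_{12}(g),\ t_{23}(g),\ t_{13}(g),\qquad gu\mapsto t_{43}(g),\ t_{41}(g),\ t_{42}(g).
\]
For $G=Y\rtimes\GL(Y)$ the involutions are the affine maps $m\mapsto tm+v$ of $Y^4$, where $t=t_{ij}(g)$, $g\in\GL(Y)$ and $v\in(1-t)Y^4$. So the Chein module corresponds to $Y^4$.

Call a triality module \emph{monomial} if, after adding trivial summands, it has the form $Y^4$, each $\sigma_x$ acts as some $t_{ij}(g)$, and the points of each line give three different pairs $\{i,j\}$. We can then choose coordinates in which the base line acts by $t_{12}(1),t_{23}(1),t_{13}(1)$. Hence \emph{a monomial module corresponds to the pull-back of a Chein module}.

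\smallskip
(B) Let $k$ be algebraically closed. We recall the classical principle of triality \cite{Hall,NV,SV}. Consider the conjugates, in the automorphism group of $\so_8=\so(\Oc)$, of the involutions induced by reflections of $\Oc$. Sorted by their images in the outer automorphism group $S_3$, they form the design $X(\Pa(k))$, with $x\circ y=xyx$. The automorphism group is transitive on ordered lines. Differentiating its action identifies the tangent space at $x$ with $e_x\so_8$, so the octonion module corresponds to the triality module $\so_8$. Hence, \emph{if $W$ acts on $\so_8$ through a map $X\to X(\Pa(k))$ that takes lines to lines, every submodule of $\so_8$ corresponds to a submodule of a pull-back of $\Oc_0$}.

Let $\Hq\cong k^2\otimes k^2$ be a quaternion subalgebra. The automorphism of $\Oc$ that is $1$ on $\Hq$ and $-1$ on $\Hq^\perp$ commutes with the reflections of the base line. Its eigenspaces in $\so_8$ are
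\[
\so(\Hq)\oplus\so(\Hq^\perp)=\slt^4\qquad\text{and}\qquad \Hq\otimes\Hq^\perp=(k^2)^{\otimes4}.
\]
Its fixed points form a subdesign $X(\Ch(\PGL_2(k)))$. The point $t_{ij}(g)$ acts on both eigenspaces by exchanging the factors $i$ and $j$ by means of $g$ and $g^{-1}$. For the first class this is the usual description of the reflections of $\Hq$ and $\Hq^\perp$, and the other classes are conjugate to it.

\section{The Malcev algebra of a module}\label{sec:Malcev}

\subsection{A Lie algebra with triality}
Let $M$ be a triality module, and regard the $\sigma_x$ as operators on $M$. For each line $\{x,y,z\}$ we have
\begin{gather}
\sigma_x\sigma_y+\sigma_y\sigma_x=\sigma_x+\sigma_y+\sigma_z-1,\label{eq:Jordan}\\
e_xe_ye_x=e_x,\qquad e_x(e_y+e_z)=e_x=(e_y+e_z)e_x,\qquad e_ye_x=\sigma_ze_x,\label{eq:TL}
\end{gather}
since these hold in the trivial and two-dimensional representations of $S_3$. Let $\fa_i\subseteq\End(M)$ be the span of the $\sigma_x$ with $x\in X_i$. Put
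\[
\g_i:=[\fa_i,\fa_i],\qquad \g:=\g_1+\g_2+\g_3,\qquad \m_x:=[\sigma_x,\fa_i]\quad(x\in X_i).
\]

\begin{prop}\label{prop:g}
The space $\g$ is a Lie algebra normalized by $W$, and
\begin{enumerate}
\item $\g=\g_2+\g_3$ and $[\g,\fa_i]\subseteq\fa_i$;
\item if $t=\sigma_a\sigma_b$ with $a,b\in X_i$, and $y\notin X_i$, then $[t-t^{-1},\sigma_y]=\sigma_{ty}-\sigma_{t^{-1}y}$;
\item $\m_x$ is the $(-1)$-eigenspace of $\sigma_x$ on $\g$;
\item $\g$ is a triality module.
\end{enumerate}
\end{prop}

\begin{proof}
Put $f_x=\sigma_x-\frac12$. Then \eqref{eq:Jordan} reads $f_xf_y+f_yf_x=f_{x\circ y}$. In any associative algebra the cyclic sum of $[ab+ba,c]$ vanishes. So for arbitrary points $x,y,z$ of three different classes,
\begin{equation}\label{eq:key}
[\sigma_{x\circ y},\sigma_z]+[\sigma_{y\circ z},\sigma_x]+[\sigma_{z\circ x},\sigma_y]=0 .
\end{equation}
Thus each $\g_i$ lies in the sum of the other two.

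In (2), write $t=\sigma_{y\circ z}\sigma_x$ and $d=t-t^{-1}$. Then \eqref{eq:key} says that $d-\sigma_yd\sigma_y=[\sigma_y,\sigma_{z\circ x}]$. Multiplying on the right by $\sigma_y$ gives (2), because $t^{-1}y=z\circ x$ and $ty=\sigma_y(z\circ x)$. Now (1) follows, and it implies that $\g$ is a Lie algebra.

Elements of $\m_x$ anticommute with $\sigma_x$. Conversely, if $d\in\g$ does so, then $4d=[\sigma_x,[\sigma_x,d]]\in\m_x$. This proves (3). Finally, let $\{x,y,z\}$ be a line and $s=[\sigma_x,\sigma_{x'}]\in\m_x$. Applying \eqref{eq:key} to $x',y,z$ gives $s=\sigma_ys\sigma_y+\sigma_zs\sigma_z$. A sign vector lies in $\m_x$, so it satisfies $s=-2s$ and vanishes.
\end{proof}

\subsection{Modules for the Malcev algebra}
Assume that $k$ contains a primitive cube root of unity $\omega$. Let $S_3=\langle\sigma,\rho\rangle$, with $\sigma^2=\rho^3=1$, act compatibly on a Lie algebra $\fk$ and a $\fk$-module $N$, and suppose that neither contains the sign representation. The main example is $(\g,M)$ together with a line. Let $\m\subseteq\fk$ and $V\subseteq N$ be the $(-1)$-eigenspaces of $\sigma$, and let $V^+$ be its fixed space in $N$. For $s,t\in\m$ put
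\[
\theta:=\rho-\rho^{-1}\in\End(N),\qquad \hat s:=\rho(s)-\rho^{-1}(s),\qquad s*t:=[\hat s,t],\qquad \alpha(s):=\hat s|_V .
\]
By a theorem of Mikheev and Grishkov \cite{Grishkov}, $(\m,*)$ is a Malcev algebra for every such $\fk$. Applied to $\fk\ltimes N$, the same theorem shows that $\alpha$ is a Malcev representation. It is called a \emph{Lie} representation if $\alpha(s*t)=[\alpha(s),\alpha(t)]$ for all $s,t$.

\begin{prop}\label{prop:alpha}
As operators on $V$, we have $\alpha(s)=s\theta=-\theta s$ and
\begin{equation}\label{eq:Lambda}
\Lambda(s,t):=st-\alpha(s)\alpha(t)=\tfrac13\big(\alpha(s*t)-[\alpha(s),\alpha(t)]\big).
\end{equation}
In particular, $s^2=\alpha(s)^2$ on $V$. The elements $s$, $\rho(s)$, $\rho^{-1}(s)$ commute and have sum zero.
\end{prop}

\begin{proof}
Write $s=s'-s''$ and $v=v'-v''$ for $v\in V$, where $\rho$ acts by $\omega$ on $s',v'$ and $\sigma$ sends them to $s'',v''$. Vectors fixed by $\rho$ are fixed by $\sigma$, so
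\[
s'v''=s''v',\qquad [s',t'']=[s'',t'].
\]
In particular $[s',s'']=0$, which gives the last assertion. Let $\delta=\omega-\omega^2$, so that $\delta^2=-3$ and $\hat s=\delta(s'+s'')$. Each of $\hat sv$, $s\theta v$ and $-\theta sv$ equals $\delta(s'v'-s''v'')$. Thus $(\alpha(s)v)'=-\delta s''v''$ and $(\alpha(s)v)''=-\delta s'v'$, and likewise $(s*t)''=-\delta[s',t']$. It follows that
\begin{equation}\label{eq:components}
\begin{gathered}
(\alpha(s)\alpha(t)v)'=-3s''t'v',\qquad (\alpha(s*t)v)'=-3(s't''-t's'')v',\\
(stv)'=-(2s't''+s''t')v'.
\end{gathered}
\end{equation}
The two sides of \eqref{eq:Lambda} therefore differ by $([s'',t']-[s',t''])v'=0$ in the $\omega$-component, and this component determines a vector of $V$.
\end{proof}

\begin{lem}\label{lem:corner}
Suppose that $\fk$ is generated by the $S_3$-conjugates of $\m$. Let $U$ be the unital algebra generated by $\alpha(\m)$.
\begin{enumerate}
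\item If $V_1$ is a $U$-submodule of $V$, then $V_1+\theta V_1+\m V_1$ is a $(\fk,S_3)$-submodule of $N$ that meets $V$ in $V_1$.
\item If $\m$ and $U$ are finite-dimensional, so is the algebra generated by $\fk$ in $\End(N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $2\rho=\theta^2+\theta+2$, the algebra generated by $\fk$ and $S_3$ is generated by $\sigma$, $\theta$ and $\m$. The operators $\theta$ and $s\in\m$ exchange $V$ and $V^+$. A product of two of them acts on $V$ as an element of $U$, by Proposition \ref{prop:alpha} and because $\theta^2=-3$ on $V$. Both statements follow.
\end{proof}

\subsubsection*{Examples}
For $\fk=N=\so_8$ we obtain the simple Malcev algebra $\Oc_0$ and its regular module \cite{Grishkov}. Next let $S_3$ permute the factors of $\fk=\slt^3$ and $N=(k^2)^{\otimes3}$. For $s=(a,-a,0)$ we have $\hat s=(a,a,-2a)$, and $V=\bigwedge^2k^2\otimes k^2$. So $\m\cong\slt$ and $\alpha$ is $-2$ times the natural representation. We call these two pairs the \emph{models}.

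\section{Irreducible modules}\label{sec:irreducible}

Call $k$ \emph{large} if it is algebraically closed and $|k|>\max(|Q|,\aleph_0)$. In Sections \ref{sec:irreducible}--\ref{sec:nonLie} the field is large. All algebras that occur have dimension less than $|k|$, so the commutant of each of their irreducible modules is $k$.

Let $M$ be a nontrivial irreducible triality module. Fix $o\in X_1$, with stabilizer $C$ in $W$, and put $\sigma=\sigma_o$, $e=e_o$, $\m=\m_o$ and $V=eM$. Write $M=V\oplus V^+$ and $\g=\m\oplus\g^+$ for the eigenspace decompositions under $\sigma$. Each $y\in X_2$ gives a line through $o$ and an element $\rho=\sigma\sigma_y$. Denote the corresponding objects of Section \ref{sec:Malcev} by $\theta_y,\alpha_y,\Lambda_y,U_y$.

\subsection{Algebras of operators on $V$}
Let $R\subseteq\End(V)$ be the algebra induced by $e(kW)e$. It acts irreducibly, since $e/2$ is an idempotent. Put
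\[
\fl:=\g^+|_V,\qquad h_x:=\tfrac12(\sigma_x+\sigma\sigma_x\sigma)\quad(x\in X_1).
\]

\begin{lem}\label{lem:R}
\begin{enumerate}
\item $M=V+\sum_y\theta_yV$. If $u\in V^+$ and $\theta_yu=0$ for all $y\in X_2$, then $u=0$.
\item $R$ is spanned by $C|_V$, and it is generated by $\fl$ and the $h_x|_V$.
\item $\fl=\sum_y\alpha_y(\m)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sum of all $e_xM$ is a nonzero submodule, so it is $M$. The points of $X_1$ are redundant in this sum, since $e_xM\subseteq e_yM+e_zM$ on each line. Also $e_yM$ and $e_{\sigma y}M$ lie in $V+\theta_yV$. A vector $u$ as in the statement is fixed by all $\sigma_y$ and $\sigma_{\sigma y}$, hence by $W$.

(2) The algebra $R$ is spanned by products $ee_{y_1}\cdots e_{y_n}$ with $y_i\notin X_1$. We have $e_y=e_yee_y$, and $ee_y=1=e_y+e_{\sigma y}$ on $V$. So $R$ is generated by the operators $ee_ye_z$ and $ee_ze_y$ with $y\in X_2$ and $z\in X_3$. By the last identity in \eqref{eq:TL}, each of them is induced by a product of three reflections that fixes $o$. Moreover, \eqref{eq:Jordan} and \eqref{eq:TL} give, on $V$,
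\[
e(e_ye_z+e_ze_y)=2h_{y\circ z},\qquad e[e_y,e_z]=-e[\sigma_y,\sigma_{\sigma z}].
\]
The second operator lies in $\fl$, because $ed=d+\sigma d\sigma$ on $V$.

(3) The algebra $\g=\g_2+\g_3$ is spanned by the elements $\rho^{\pm1}(s)$, with $s\in\m$ and $\rho=\sigma\sigma_y$. Their components in $\g^+$ are $\pm\hat s/2$.
\end{proof}

Let $B$ be the unital algebra generated by the operators $st|_V$ with $s,t\in\m$. It is normalized by $C$, and $B\subseteq U_y$ by \eqref{eq:Lambda}. Call a subspace $T$ of $\End(V)$ \emph{stable} if $[\fl,T]\subseteq T$. Then $B$ is stable.

For a fixed $y$, the space $\g^+$ is spanned by the $\hat s$ and by the elements $d$ fixed by $S_3$. The latter satisfy $[d,\alpha_y(s)]=\alpha_y([d,s])$. So $U_y$ is stable, and so is each ideal of $U_y$ that is invariant under these derivations.

The elements of $\fa_1$ that anticommute with $\sigma$ form the space $\sigma\m$. Writing $\sigma_x=h_x+\frac12\sigma s$ with $s=[\sigma,\sigma_x]$, and using $\sigma_x^2=1$, we find that
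\begin{equation}\label{eq:h}
[h_x,\m]\subseteq\sigma\m,\qquad h_x^2=1+\tfrac14s^2 .
\end{equation}

\subsection{Vanishing of radicals}
Neither $B$ nor $U_y$ need act irreducibly on $V$. The next result replaces irreducibility. We write $J$ for the Jacobson radical.

\begin{prop}\label{prop:radical}
Let $T$ be $B$ or some $U_y$. Every stable ideal $I$ of $T$ contained in $J(T)$ is zero.
\end{prop}

\begin{proof}
We use the following remark. Let $T'$ be an extension of an algebra $T$ that is finitely generated as a left $T$-module, and let $I\subseteq J(T)$ be an ideal with $IT'=T'I$. Then $IT'\subseteq J(T')$. Indeed, for an irreducible $T'$-module $L$, the submodule $IL$ is proper by Nakayama's lemma. By quasi-regularity, the conclusion extends to directed unions of such extensions.

Let $S$ be the unital algebra generated by $\fl$, and take $a_1,\dots,a_n\in\alpha_{y'}(\m)$ for some $y'\in X_2$. We have $[a_i,T]\subseteq T$ and $a_ia_j+a_ja_i\in B\subseteq T$. So the algebra $T'$ generated by $T$ and the $a_i$ is spanned over $T$ by the ordered square-free monomials in the $a_i$. Thus $IT'=T'I$ is a stable ideal inside $J(T')$. The algebra $T'$ is again stable and contains $B$, so the step can be repeated. By Lemma \ref{lem:R}(3), $I\subseteq J(S)$.

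Let $\Gamma$ be the normal subgroup of $W$ generated by the squares of the elements $t=\sigma_a\sigma_b$, with $a,b$ in the same class. For each class these elements $t$ generate a subgroup $D_i$. The $D_i$ normalize one another, their product has index $6$, and their images in $W/\Gamma$ are elementary abelian $2$-groups. Hence $W/\Gamma$ is locally finite.

Since $t^2=\sigma_{\sigma_a(b)}\sigma_b$, the formula
\[
2t^2=(t^2-t^{-2})+(t-t^{-1})^2+2
\]
shows that $\Gamma$ acts through the unital algebra generated by $\g$. That algebra is spanned by the products $s_1\cdots s_pd_1\cdots d_q$ with $s_i\in\m$ and $d_j\in\g^+$. An element commuting with $\sigma$ is a combination of such products with $p$ even. So $C\cap\Gamma$ acts on $V$ by elements of $S$.

Now $C$ normalizes $S$ and $J(S)$. By Lemma \ref{lem:R}(2), $R$ is the directed union of the algebras $SC'$, where $C\cap\Gamma\le C'\le C$ and $C'/(C\cap\Gamma)$ is finite. The remark gives $J(S)\subseteq J(R)=0$.
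\end{proof}

\begin{cor}\label{cor:nondeg}
If $s\in\m$ and $st+ts=0$ on $V$ for all $t\in\m$, then $s=0$.
\end{cor}

\begin{proof}
These elements $s$ form a $\g^+$-submodule of $\m$. For each of them $\alpha_y(s)$ anticommutes with $\alpha_y(\m)$, so it generates an ideal of square zero in $U_y$. The sum of these ideals is stable and nil, hence zero. Thus $\theta_ysV=0=s\theta_yV$ for every $y$. Lemma \ref{lem:R}(1) gives first $sV=0$ and then $sM=0$.
\end{proof}

\section{Modules of Lie type}\label{sec:Lie}

In this section $\Lambda_y=0$ for every $y\in X_2$. We show that $M$ is monomial.

\subsection{The case $\m=0$}
\begin{prop}\label{prop:zero}
If $\m=0$, then $M$ is the reflection representation of a Weyl group of type $A_2$, $A_3$ or $D_4$, and it is monomial.
\end{prop}

\begin{proof}
Reflections of the same class commute on $M$, and $\g=0$. By Lemma \ref{lem:R}(2), $R$ is commutative and $\dim V=1$. So $e_x=v_x\otimes\lambda_x$ for a vector $v_x$ and a linear form $\lambda_x$ with $\lambda_x(v_x)=2$. For points of different classes, $\lambda_x(v_y)\lambda_y(v_x)=1$ by \eqref{eq:TL}. For points of the same class, either the two reflections agree on $M$ or $\lambda_x(v_{x'})=0$.

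Fix $y\in X_2$. Let $\sigma_i=1-v_i\otimes\lambda_i$ be the distinct operators given by $X_1$, scaled so that $\lambda_i(v_y)=\lambda_y(v_i)=-1$. Together with $\sigma_y$ they generate the image of $W$, so $v_y$ and the $v_i$ span $M$.

Suppose that there are at least four of them. The vector
\[
v=\sigma_1\sigma_2\sigma_3\sigma_4v_y=v_y+v_1+v_2+v_3+v_4
\]
belongs to a point of $X_2$, and $\lambda_y(v)=-2$. Hence $v=-v_y$, that is, $2v_y+v_1+\dots+v_4=0$. There is no fifth operator, since $\lambda_5$ would take the value $-2$ on this sum.

Thus $M$ is spanned by $v_y,v_1,\dots,v_n$ with $n\le3$. The values of the corresponding forms give the Cartan matrix of type $A_2$, $A_3$ or $D_4$, which is invertible. So these vectors form a basis of simple roots, and $\sigma_4$, if present, is the reflection in the lowest root. After adding trivial summands, all reflections have the form $t_{ij}(\pm1)$ on $k^4$.
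\end{proof}

\subsection{The case $\m\ne0$}
By Corollary \ref{cor:nondeg}, some $s^2$ is nonzero on $V$. Since $C$ acts irreducibly on $V$,
\begin{equation}\label{eq:full}
\sum_{s\in\m}s^2V=V,\qquad \bigcap_{s\in\m}\ker(s^2|_V)=0 .
\end{equation}
Proposition \ref{prop:alpha} and $\Lambda_y=0$ give
\begin{equation}\label{eq:theta}
\theta_ys\theta_y=s,\qquad s(1+\theta_y^2)=0\qquad\text{on }\m V .
\end{equation}
Also $\theta_y\m V=\alpha_y(\m)V=V$. For each point $x$ put
\[
I_x:=\m_xM,\qquad A_x:=\{u\in M\mid\m_xu=0\}.
\]

\begin{lem}\label{lem:blocks}
\begin{enumerate}
\item $M=I_x\oplus A_x$, and $\sigma_x$ is the identity on $A_x$. Both summands are invariant under all reflections of the class of $x$.
\item For each line $\{x,y,z\}$ there is a decomposition $M=F_0\oplus F_x\oplus F_y\oplus F_z$ such that $I_x=F_y\oplus F_z$ and $A_x=F_0\oplus F_x$, and similarly for $y$ and $z$.
\end{enumerate}
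\end{lem}

\begin{proof}
We may assume that $x=o$.

(1) By \eqref{eq:full}, $I_o=V\oplus\m V$ and $A_o\subseteq V^+$. By \eqref{eq:theta},
\[
\theta_yV=\theta_y^2\m V\subseteq\m V+A_o ,
\]
so $M=I_o+A_o$ by Lemma \ref{lem:R}(1). If $u\in I_o\cap A_o$, then $u\in\m V$ and $\alpha_y(s)\theta_yu=-su=0$ for all $s$ and $y$. So $\theta_yu=0$ for all $y$ by \eqref{eq:full}, and $u=0$. Invariance follows from \eqref{eq:h}, since each reflection of $X_1$ lies in $h_{x'}+\sigma\m$ for some $x'$.

(2) Let $\rho$ and $\theta$ belong to the line. Put
\[
F_x:=(1+\theta^2)\m V=(\rho+\rho^{-1}-1)\m V ,
\]
and let $F_y,F_z$ be the corresponding translates of $F_x$ by $\rho^{\pm1}$. These translates are $(1\mp\theta)\m V$, so $F_y+F_z=I_x$. Also $F_x\subseteq A_x$ by \eqref{eq:theta}. The same holds at $y$ and $z$ by conjugation. Put $F_0:=A_x\cap A_y\cap A_z$. By (1), the sum of the four spaces is direct.

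It remains to show that $A_x\subseteq F_0+F_x$. Let $u\in A_x$. After subtracting an element of $F_x$, we may assume that $u\in f+A_y$ with $f\in F_z$. For $s\in\m$, let $s_y\in\m_y$ and $s_z\in\m_z$ be its conjugates by $\rho^{\pm1}$. The three operators commute and have sum zero, and $s_zf=0$. Hence
\[
0=s_ysu=ss_yf=-s^2f .
\]
Write $f=w\pm\theta w$ with $w\in\m V$. Then $s^2\theta w=0$ for all $s$, so $\theta w=0$. By \eqref{eq:theta}, $w\in I_x\cap A_x=0$. Thus $u\in A_x\cap A_y$, and $u\in A_z$ because $s_z=-s-s_y$.
\end{proof}

\begin{prop}\label{prop:Lie}
If $\m\neq0$ and all $\Lambda_y$ vanish, then $M$ is monomial.
\end{prop}

\begin{proof}
Let $\pi_x$ be the projection onto $I_x$ along $A_x$. For $x,x'$ of the same class, $\pi_x$ commutes with $\m_{x'}$ by Lemma \ref{lem:blocks}(1), hence with $\pi_{x'}$. For points of different classes, part (2) shows that $\pi_x$ and $\pi_y$ commute and that $\pi_{x\circ y}=\pi_x\triangle\pi_y$. Here $p\triangle q=p+q-2pq$ is the Boolean sum.

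Let $x,x'$ be of the same class and $p=\pi_x\triangle\pi_{x'}$. For every $y$ outside that class,
\[
\sigma_yp\sigma_y=\pi_{x\circ y}\triangle\pi_{x'\circ y}=p .
\]
So $p$ commutes with $W$, and $\pi_{x'}$ is $\pi_x$ or $1-\pi_x$. The four summands of Lemma \ref{lem:blocks}(2) are therefore the same for all lines, up to order. Each reflection exchanges two of them and is the identity on the other two. A summand that is never moved is zero, and we may replace it by a trivial module of the size of the others.
\end{proof}

\section{Modules of non-Lie type}\label{sec:nonLie}

Now fix $y\in X_2$ with $\Lambda_y\ne0$. We drop the index $y$ from $\alpha_y$, $\Lambda_y$ and $U_y$, and give $\m$ the product $*$ of this line. We need the following part of the classification in \cite{ES}.

\begin{thrm}[Elduque and Shestakov]\label{thm:ES}
Let $\beta$ be an irreducible non-Lie representation of a Malcev algebra $\fn$ on a space $L$, both of arbitrary dimension, and suppose that $\ker\beta$ contains no nonzero ideal. Then either $\fn$ is a simple non-Lie algebra, seven-dimensional over its centroid, and $L$ is the regular module, or $\fn$ is a Lie algebra and $-\frac12\beta$ is a Lie representation.
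\end{thrm}

In our setting the commutant is $k$, and then $(\fn,L)$ is the Malcev module of one of the two models. This is clear in the first case. In the second put $\varphi=-\frac12\beta$. The Malcev identity says that $\varphi(s)$ anticommutes with $[\varphi(s),\varphi(t)]$, so $\varphi(s)^2$ is a scalar. The resulting quadratic form is nondegenerate by irreducibility, and $\fn$ is not abelian. For orthonormal $a,b\in\varphi(\fn)$ we have $ab=\frac12[a,b]\in\varphi(\fn)$. An element orthogonal to $a$, $b$ and $ab$ both commutes and anticommutes with $ab$, so it is zero. Hence $\fn\cong\slt$ and $L=k^2$.

\subsection{The Malcev algebra is finite-dimensional}
We use the theorems of Amitsur--Levitzki, Razmyslov and Artin--Procesi on polynomial identities; see \cite{Rowen}.

\begin{prop}\label{prop:B}
The algebra $B$ is a matrix algebra over $k$.
\end{prop}

\begin{proof}
Let $I_1$ be the ideal of $U$ generated by the $\Lambda(s,t)$. Let $I_2$ be the ideal of $B$ generated by the values of the standard polynomial of degree $14$. An irreducible $U$-module is either Lie, and then killed by $I_1$, or of dimension at most $7$, and then killed by $I_2$. So the stable ideal $I_1I_2U$ lies in $J(U)$, and it vanishes by Proposition \ref{prop:radical}. The subspace $I_2V$ is $C$-invariant and is killed by $I_1\ne0$. Hence $I_2=0$.

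Irreducible $B$-modules therefore have dimension at most $7$. Let $d$ be the largest dimension that occurs. The values on $B$ of the multilinear identities of $M_d(k)$ generate a stable ideal inside $J(B)$. So $B$ satisfies all these identities.

We claim that the centre $Z$ of $B$ is $k$. Let $a$ be one of the operators $\alpha_{y'}(s)$ or $h_x|_V$. Then $[a,B]\subseteq B$ and $a^2\in B$, by Proposition \ref{prop:alpha} and \eqref{eq:h}. For $c\in Z$ the element $c'=[a,c]$ lies in $Z$, and
\[
0=[[a^2,c],c]=[ac'+c'a,c]=2c'^2 .
\]
The span of the operators $a$ is stable, so the elements $c'$ generate a stable nil ideal of $B$. Thus they vanish. By Lemma \ref{lem:R}, $Z$ commutes with $R$, which proves the claim.

A multilinear central polynomial of $M_d(k)$ takes values in $Z=k$ on $B$. Some value is nonzero, since $M_d(k)$ is a quotient of $B$. So no nonzero quotient of $B$ satisfies the identities of $M_{d-1}(k)$. By the Artin--Procesi theorem, $B$ is an Azumaya algebra over $k$, that is, $B\cong M_d(k)$.
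\end{proof}

\begin{prop}\label{prop:m}
The Malcev algebra $\m$ is $\slt$ or $\Oc_0$, and $U$ is finite-dimensional.
\end{prop}

\begin{proof}
The nonzero stable ideal $I_1$ is not contained in $J(U)$. So $U$ has an irreducible non-Lie module $L$. The simple algebra $B$ acts faithfully on $L$. If $\alpha(s)L=0$, then the elements $\alpha(s)\alpha(t)+\alpha(t)\alpha(s)=(st+ts)|_V$ of $B$ vanish, and $s=0$ by Corollary \ref{cor:nondeg}. Thus $\m$ acts faithfully on $L$, and Theorem \ref{thm:ES} identifies it. Finally, $U$ is spanned over $B$ by the ordered square-free monomials in a basis of $\alpha(\m)$.
\end{proof}

\subsection{Identification of the module}

\begin{prop}\label{prop:ident}
The Lie algebra $\g$ is $\so_8$, $\slt^3$ or $\slt^4$. The action of the reflections on $\g$ defines a map, taking lines to lines, from $X$ to $X(\Pa(k))$ in the first case and to $X(\Ch(\PGL_2(k)))$ in the other two.
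\end{prop}

\begin{proof}
Let $\m'$ and $\m''$ be the eigenspaces of $\rho$ in $\g$ for $\omega$ and $\omega^2$. Then
\[
\fs:=\m'\oplus\m''\oplus[\m',\m'']
\]
is an ideal of $\g$. We have $(s*t)''=-\delta[s',t']$. Equations \eqref{eq:Lambda} and \eqref{eq:components}, applied to the adjoint module, express the action of $[s',t'']$ on $\m'$ in terms of $*$. So $\fs$ modulo its centre, together with the action of $S_3$, is determined by $(\m,*)$. Hence $\fs$ is a central extension of the model $\so_8$ or $\slt^3$. It is perfect because $\m*\m=\m$.

The models have nondegenerate Killing forms, so their central extensions split and their derivations are inner. Thus $\fs$ is isomorphic to the model and is a direct summand of $\g$. The group $S_3$ acts trivially on the complementary ideal, since $\m\subseteq\fs$. The $W$-conjugates of $\m$ span $\g$, so $\g$ is the direct sum of the conjugates of the simple ideals of $\fs$.

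Let $\fs=\so_8$. Then $\sigma$ stabilizes every simple ideal, and so do its conjugates. Hence $\g=\fs$, and every reflection acts as a point of $X(\Pa(k))$. For any line, an element of order three of its $S_3$ fixes a subspace of $\g$ of dimension $28-2\cdot7=14$. A product of two reflections of $\Oc$ fixes a subspace of dimension at least $\binom62=15$. So the points of a line go to different classes, and they form a line.

Let $\fs=\slt^3$. Then every reflection exchanges two simple ideals and centralizes the others, so it acts as some $t_{ij}(g)$ with $g\in\PGL_2(k)$. The pairs $\{i,j\}$ of two collinear points meet, since the two reflections are conjugate in the group they generate. They do not coincide: otherwise their product would fix a nonzero $a$ in the $i$-th ideal, and $a-t_{ij}(g)a$ would be a sign vector. So they have exactly one common index.

Number the ideals so that the pairs of our line are $\{1,2\}$, $\{2,3\}$, $\{1,3\}$. Any other pair of $X_1$, $X_2$ or $X_3$ then has the form $\{3,j\}$, $\{1,j\}$ or $\{2,j\}$, respectively, with $j>3$. By $S_3$-symmetry the same indices $j$ occur in all three classes. Since $\{3,j\}$ must meet $\{1,j'\}$, there is at most one such index.
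\end{proof}

By Example (B) of Section \ref{sec:modules}, $W$ now acts on $\so_8$. Let $M^\flat$ be $\so_8$, $(k^2)^{\otimes3}$ or $(k^2)^{\otimes4}$, according to the three cases. It is a $W$-submodule of $\so_8$; in the second case we fix a nonzero vector in the fourth tensor factor. It is also an irreducible $\g$-module, compatibly with the action of $W$.

\begin{prop}\label{prop:nonLie}
We have $M\cong M^\flat$. Accordingly, $\dim V$ is $7$, $2$ or $4$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:corner}(2), $\fs$ generates a finite-dimensional algebra of operators. So does $\g$, because its simple ideals commute and lie in conjugates of $\fs$. The radical of the latter algebra is nilpotent and normalized by $W$, hence zero. Thus $M$ is a direct sum of finite-dimensional irreducible $\g$-modules. It is then completely reducible for $\fs$, and also for $(\fs,S_3)$ by averaging.

Choose an irreducible $(\fs,S_3)$-summand $N$ with $\Lambda\ne0$ on $N\cap V$. By Lemma \ref{lem:corner}(1), $N\cap V$ is an irreducible Malcev module, so it is isomorphic to that of the model. Apply the same lemma to the graph of this isomorphism, inside the direct sum of $N$ and the model. It follows that $N$ is isomorphic to the model. If $\g=\fs$, we have found a $\g$-submodule of $M$ isomorphic to $M^\flat$.

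If $\g=\slt^4$, we have found a $\g$-submodule $(k^2)^{\otimes3}\otimes L$ with $L$ irreducible. A reflection with pair $\{3,4\}$ then produces an $\fs$-isotypic component $M'$ of type $k^2\otimes k^2\otimes L'$, where $L'$ is a twist of $L$. The reflection $\sigma$ preserves $M'$. It is not the identity there, since it exchanges the actions of the first two ideals. Take $0\ne u\in M'$ with $\sigma u=-u$. If $L'\not\cong k^2$, the three translates of $M'$ by powers of $\rho$ are independent, and $u+\rho u+\rho^2u$ is a nonzero sign vector. So $L\cong k^2$, and again $M$ contains $M^\flat$.

The $W$-translates of this $\g$-submodule are all isomorphic to $M^\flat$, and they span $M$. Hence $M\cong M^\flat\otimes H$ as $W$-modules, where $H=\Hom_\g(M^\flat,M)$. In the three cases $\dim M^\flat$ is $28$, $8$, $16$ and $\dim eM^\flat$ is $7$, $2$, $4$. So for each line $M^\flat$ contains both the trivial and the two-dimensional representation of $S_3$. Since $M$ has no sign vectors, $H$ contains neither the sign nor the two-dimensional representation. Thus $W$ acts trivially on $H$, and $\dim H=1$.
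\end{proof}

\section{Fundamental theorem on irreducible modules}\label{sec:main}

\begin{thrm}\label{thm:main}
Let $Q$ be a Moufang loop and $V$ an irreducible $Q$-module over a field $k$ of characteristic different from $2$ and $3$.
\begin{enumerate}
\item If $k$ is large, then either
\begin{enumerate}
\item $V$ is the pull-back of the Chein module along a homomorphism $Q\to\Ch(\GL(V))$, or
\item $\dim V\in\{2,4,7\}$ and $V$ is a submodule of the pull-back of $\Oc_0$ along a homomorphism $Q\to\Pa(k)$.
\end{enumerate}
\item In general, for any large extension $K$ of $k$, the module $V$ embeds $k$-linearly in an irreducible $Q$-module over $K$, to which \textup{(1)} applies.
\end{enumerate}
\end{thrm}

\begin{proof}
(1) Take an irreducible $M$ as in Proposition \ref{prop:dictionary}. If all $\Lambda_y$ vanish, Propositions \ref{prop:zero} and \ref{prop:Lie} and Example (A) give (a). Otherwise Proposition \ref{prop:nonLie} and Example (B) give (b).

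(2) The module $V\otimes_kK$ is cyclic, so it has an irreducible quotient. The map from $V$ to this quotient is nonzero, hence injective.
\end{proof}

The dimensions $2$, $4$ and $7$ occur for $\PGL_2(k)$, $\Ch(\PGL_2(k))$ and $\Pa(k)$, respectively.

\begin{cor}
A Moufang loop with a faithful irreducible module embeds in a Chein loop or in a Paige loop $\Pa(K)$. In particular, if $Q$ is simple and non-associative and has an irreducible module $V$ for which $V\rtimes Q$ is not the direct product, then $Q$ embeds in some $\Pa(K)$.
\end{cor}

\begin{proof}
The kernel of the homomorphism in Theorem \ref{thm:main} is normal in $V\rtimes Q$, so it is trivial when $V$ is faithful. If $Q$ is simple and $V$ is not faithful, then $Q$ is normal in $V\rtimes Q$ and the product is direct. Finally, a simple subloop of a Chein loop is a group, since it has a normal subgroup of index at most two.
\end{proof}

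We end with the groups that show a Moufang symmetry of the kind considered in \cite{MP} already on ordinary modules.

\begin{cor}
A group $G$ has an irreducible module $V$ with $V\rtimes G$ non-associative if and only if it has an absolutely irreducible projective representation of degree two in the same characteristic.
\end{cor}

\begin{proof}
Let $V$ be such a module. By Theorem \ref{thm:main}(2) we may assume that $k$ is large.

In case (a) the image of $G$ is not contained in $\GL(V)$. After applying an automorphism of the form $g\mapsto g$, $gu\mapsto(g_0g)u$, it is $\Ch(H)$ for some irreducible $H\le\GL(V)$. This loop is associative, so $H$ is abelian and $\dim V=1$. Also $H\ne1$, since $\Ch(V)$ is a group. Thus the image is an irreducible dihedral subgroup of $\PGL_2(k)$.

Otherwise we are in the situation of Section \ref{sec:nonLie}. Since $G$ is a group, $D_2$ and $D_3$ act on $X_1$ by right and left multiplications, which commute. By Proposition \ref{prop:g}(2), $[\g_2,\g_3]$ centralizes $\fa_1$, hence $\g_1$. If $\g$ were $\so_8$ or $\slt^4$, each ideal $\g_i$ would equal $\g$, a contradiction. So $\g=\slt^3$ and $G$ maps to $\PGL_2(k)$. The image fixes no line of $k^2$, because $M=(k^2)^{\otimes3}$ is irreducible.

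Conversely, let $G\to\Hq^\times/k^\times\subseteq\Pa(k)$ be irreducible, and pull back the submodule $\Hq^\perp$ of $\Oc_0$, as in \cite{GZ2}. For $a,b\in\Hq^\times$ and $v\in\Hq^\perp$ we have
\[
(ab)^{-1}(a(bv))=(bab^{-1}a^{-1})v .
\]
The derived subgroup of an irreducible subgroup of $\GL_2(k)$ fixes no nonzero vector. So every irreducible submodule of $\Hq^\perp$ gives a non-associative loop.
\end{proof}

\end{document}
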